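\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\LL}{\textup{L}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Sharp estimates for unimodular multipliers]{An elementary proof of the sharp $\textup{L}^p$ estimates for multipliers with homogeneous unimodular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulj and Kova\v{c} proved that the Fourier multiplier with symbol $\exp(\ii\lambda\phi(\xi/|\xi|))$ has norm $O((p^\ast-1)|\lambda|^{n|1/p-1/2|})$ on $\LL^p(\R^n)$ and weak $\LL^1$ norm $O(|\lambda|^{n/2})$, and that both bounds are attained when $n$ is even. We give a short proof of their theorem. The upper bounds come from one Calder\'on--Zygmund decomposition. The lower bounds come from one explicit test function, built from the Fej\'er kernel, which works equally well in odd dimensions. A separate argument shows that the bounds are in fact attained by every nonconstant smooth phase $\phi$.
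\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, let $\phi$ be a real-valued $\textup{C}^\infty$ function on the unit sphere $\Sph$, and let $\lambda\in\R$. This paper concerns the operators $T_\phi^\lambda$ given by
\[ \widehat{T_\phi^\lambda f}=m_\phi^\lambda\,\widehat f,\qquad m_\phi^\lambda(\xi):=e^{\ii\lambda\phi(\xi/|\xi|)};\quad \xi\in\R^n\setminus\{0\}. \]
They form a unitary group on $\LL^2(\R^n)$. Maz'ya asked how fast their norms can grow on the other Lebesgue spaces.

\begin{problem}[{\cite[Subsection~4.2]{Maz18}}]
For fixed $\phi$ and $1<p<\infty$, is the norm of $T_\phi^\lambda$ on $\LL^p(\R^n)$ always $O(|\lambda|^{(n-1)|1/p-1/2|})$ as $|\lambda|\to\infty$?
\end{problem}

The answer is no. In the plane this follows from the work of Dragi\v{c}evi\'c, Petermichl, and Volberg \cite{DPV06}. The correct exponent was found by Bulj and Kova\v{c} \cite{BK23} and independently by Stolyarov \cite{Sto24}. Our purpose is to give a simple proof of the following precise form of the answer, in which $p^\ast:=\max\{p,p/(p-1)\}$.

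\begin{theorem}\label{thm:main}
Let $n\geq2$. The estimates below hold for all $p\in(1,\infty)$ and all real $\lambda$ with $|\lambda|\geq1$.
\begin{enumerate}[(a)]
\item For each real-valued $\phi\in\textup{C}^\infty(\Sph)$ there is $C_{n,\phi}<\infty$ such that
\begin{align}
\|T_\phi^\lambda\|_{\LL^p\to\LL^p}&\leq C_{n,\phi}\,(p^\ast-1)\,|\lambda|^{n|1/p-1/2|},\label{eq:upper}\\
\|T_\phi^\lambda\|_{\LL^1\to\LL^{1,\infty}}&\leq C_{n,\phi}\,|\lambda|^{n/2}.\label{eq:weakupper}
\end{align}
\item For some real-valued $\phi\in\textup{C}^\infty(\Sph)$ there is $c_{n,\phi}>0$ such that
\begin{align}
\|T_\phi^\lambda\|_{\LL^p\to\LL^p}&\geq c_{n,\phi}\,(p^\ast-1)\,|\lambda|^{n|1/p-1/2|},\label{eq:lower}\\
\|T_\phi^\lambda\|_{\LL^1\to\LL^{1,\infty}}&\geq c_{n,\phi}\,|\lambda|^{n/2}.\label{eq:weaklower}
\end{align}
\end{enumerate}
\end{theorem}

This is the main result of Bulj and Kova\v{c} \cite[Theorem~2]{BK23}, except that they prove part (b) for even $n$ and integer $\lambda$. Their upper bounds rest on Seeger's weak type theorem for rough singular integrals \cite{See96}. Their lower bounds use expansions in spherical harmonics, Sogge's estimates, and an analysis of Bessel and confluent hypergeometric functions.

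Two other arguments are known, and both leave out the dependence on $p$ and the weak endpoint. Stolyarov \cite{Sto24} derives the upper bound from a limiting case of the H\"ormander multiplier theorem, and the lower bound from an asymptotic expansion of the kernel. Bulj \cite{Bul23} obtains the lower bound by stationary phase for generic $\phi$, and for all nonconstant $\phi$ if $n=2$.

\smallskip
The proof of Theorem~\ref{thm:main} given here quotes only textbook facts: Plancherel's theorem, the Calder\'on--Zygmund decomposition, the Marcinkiewicz and Riesz--Thorin theorems, and the Fourier transforms of the Gaussian and the Fej\'er kernel.

The upper bounds are proved in Section~\ref{sec:upper}. To estimate the set where $|T_\phi^\lambda f|>\alpha$, we decompose $f$ at height $|\lambda|^{n/2}\alpha$ and enlarge the bad cubes by a factor comparable to $|\lambda|$. Each of the three usual terms then costs $|\lambda|^{n/2}$. Adjusting the height is a familiar device (see the proof of \cite[Theorem~5.3.3]{Gra14}), and the kernel is estimated by H\"ormander's method \cite{Hor60}. The closest precedent is the work of Sikora and Wright \cite{SW01}, who obtained the same order of growth for imaginary powers of elliptic operators by a parameter-dependent Calder\'on--Zygmund argument.

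The lower bounds are proved in Section~\ref{sec:lower}. We choose $\phi$ so that, at a fixed frequency $\xi_n$, the operator translates in $x_1$ and solves the free Schr\"odinger equation in $x_2,\dots,x_{n-1}$. It then turns an explicit function with a logarithmic peak into a function of size $O(|\lambda|^{-n/2})$. The peak accounts for the factor $p^\ast-1$. Some of the ingredients have appeared before. Superpositions of dilates serve as test functions in \cite{CDK21,BK23}, the coordinates $\xi=(\tau\eta,\tau)$ are used in \cite{Bul23}, and playing dispersion against unitarity is the standard way to treat the Schr\"odinger group; see \cite[Section~2]{Bul23}.

\smallskip
If one also allows the method of stationary phase, the same scheme gives more.

\begin{theorem}\label{thm:all}
In every dimension $n\geq2$, part \textup{(b)} of Theorem~\ref{thm:main} holds for every nonconstant real-valued $\phi\in\textup{C}^\infty(\Sph)$.
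\end{theorem}

The case $n=2$, $\phi(\xi)=\xi_1$ is the result on the Riesz group in \cite[Theorem~3]{BK23}, and Bulj remarks that its proof adapts to other planar phases. For $n\geq3$, Theorem~\ref{thm:all} settles the questions left open in \cite[Remarks~1 and~2]{Bul23}. It is proved in Section~\ref{sec:all}, which is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Notation and terminology}
We use $\widehat f(\xi):=\int f(x)e^{-2\pi\ii x\cdot\xi}\dd x$ and write $\|\cdot\|_p$ for the $\LL^p$ norm. Operator norms are the best constants in the corresponding inequalities for $f\in\LL^p\cap\LL^2$. The relation $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $n$ and $\phi$, and never on $p$ or $\lambda$. Since $p^\ast/2\leq p^\ast-1\leq p^\ast$, we may replace $p^\ast-1$ by $p^\ast$ throughout.

\subsection{Duality and interpolation}
The operator $T_\phi^{-\lambda}$ is the adjoint of $T_\phi^\lambda$. It also equals $JT_\phi^\lambda J$, where $Jf(x):=\overline{f(-x)}$. Hence none of the norms in Theorem~\ref{thm:main} changes when $\lambda$ is replaced by $-\lambda$, or $p$ by its conjugate exponent. From now on we assume $\lambda\geq1$ and abbreviate
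\[ T:=T_\phi^\lambda,\qquad W:=\|T\|_{\LL^1\to\LL^{1,\infty}}. \]

As $T$ is unitary on $\LL^2$, the Marcinkiewicz theorem \cite[Theorem~1.3.2]{Gra14} gives
\[ \|T\|_{\LL^p\to\LL^p}\leq2\Big(\frac p{p-1}+\frac p{2-p}\Big)^{1/p}W^{2/p-1};\quad 1<p<2. \]
For $p\leq3/2$ this is at most $4p^\ast W^{2/p-1}$. For $3/2\leq p\leq2$, the Riesz--Thorin theorem between the exponents $3/2$ and $2$ then gives the bound $12W^{2/p-1}$. By duality,
\begin{equation}\label{eq:interp}
\|T\|_{\LL^p\to\LL^p}\leq6p^\ast\,W^{2|1/p-1/2|};\quad 1<p<\infty.
\end{equation}
As in \cite{BK23}, we use this inequality in both directions. It shows that \eqref{eq:weakupper} implies \eqref{eq:upper}, and that \eqref{eq:lower} with $p=4$ implies \eqref{eq:weaklower}. It remains to prove
\begin{equation}\label{eq:goalupper}
W\lesssim\lambda^{n/2}
\end{equation}
for every $\phi$, and
\begin{equation}\label{eq:goallower}
\|T\|_{\LL^q\to\LL^q}\gtrsim q\,\lambda^{n(1/2-1/q)};\quad 2\leq q<\infty
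\end{equation}
for one $\phi$.

\section{Proof of the upper bounds in Theorem~\ref{thm:main}}\label{sec:upper}

\begin{lemma}\label{lm:atom}
If $b\in\LL^2(\R^n)$ is supported in the ball $\{|x-x_0|\leq r\}$ and $\int b=0$, then
\[ \int_{|x-x_0|>2\lambda r}|Tb(x)|\dd x\lesssim\lambda^{n/2}\|b\|_1. \]
\end{lemma}

\begin{proof}
We may take $x_0=0$. Fix a nonnegative $\psi\in\textup{C}_{\textup{c}}^\infty(\R^n\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\xi)=1$ for $\xi\neq0$. Define $K$ by $\widehat K=\psi m_\phi^\lambda$ and put $K_j(x):=2^{jn}K(2^jx)$. The symbol is homogeneous of degree $0$, so $Tb=\sum_jK_j*b$ in $\LL^2$. Since $\int b=0$,
\[ (K_j*b)(x)=-\int\!\!\int_0^1y\cdot\nabla K_j(x-ty)\,b(y)\dd t\dd y. \]
Here $|y|\leq r$, so $|x|>2\lambda r$ implies $|x-ty|>\lambda r$. Therefore
\[ \int_{|x|>2\lambda r}|K_j*b|\leq r\|b\|_1\int_{|x|>\lambda r}|\nabla K_j|=2^jr\,\|b\|_1\int_{|x|>2^j\lambda r}|\nabla K|. \]
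For a fixed $x$, the numbers $2^jr$ smaller than $|x|/\lambda$ add up to at most $2|x|/\lambda$. Set $w(x):=1+|x|/\lambda$. Summing in $j$ and applying the Cauchy--Schwarz inequality, we get
\[ \int_{|x|>2\lambda r}|Tb|\leq2\|b\|_1\int w\,|\nabla K|\leq2\|b\|_1\,\|w^{-n}\|_2\,\|w^{n+1}\nabla K\|_2. \]
By scaling, $\|w^{-n}\|_2\lesssim\lambda^{n/2}$. By Plancherel's theorem,
\[ \|w^{n+1}\nabla K\|_2\lesssim\sum_{|\beta|\leq n+1}\lambda^{-|\beta|}\,\big\|\partial^\beta\big(\xi\,\psi(\xi)\,m_\phi^\lambda(\xi)\big)\big\|_2\lesssim1, \]
because each derivative produces at most one factor of $\lambda$.
\end{proof}

Now let $f\in\LL^1\cap\LL^2$ and $\alpha>0$. The Calder\'on--Zygmund decomposition \cite[Theorem~5.3.1]{Gra14} at height $\lambda^{n/2}\alpha$ gives $f=g+\sum_Qb_Q$, where the functions $b_Q$ have integral zero and are supported on disjoint cubes $Q$, and
\[ \|g\|_2^2\lesssim\lambda^{n/2}\alpha\|f\|_1,\qquad\sum_Q|Q|\leq\frac{\|f\|_1}{\lambda^{n/2}\alpha},\qquad\sum_Q\|b_Q\|_1\lesssim\|f\|_1. \]
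The series $\sum_Qb_Q=f-g$ converges in $\LL^2$, so $|Tf|\leq|Tg|+\sum_Q|Tb_Q|$ almost everywhere. Let $Q^\ast$ be the circumscribed ball of $Q$, enlarged $2\lambda$ times about its center. Then $|Q^\ast|\lesssim\lambda^n|Q|$. Chebyshev's inequality, the identity $\|Tg\|_2=\|g\|_2$, and Lemma~\ref{lm:atom} yield
\[ \big|\{|Tf|>\alpha\}\big|\leq\frac4{\alpha^2}\|g\|_2^2+\sum_Q|Q^\ast|+\frac2\alpha\sum_Q\int_{\R^n\setminus Q^\ast}|Tb_Q|\lesssim\lambda^{n/2}\,\frac{\|f\|_1}\alpha. \]
This proves \eqref{eq:goalupper}, and with it part (a) of Theorem~\ref{thm:main}.

\section{Proof of the lower bounds in Theorem~\ref{thm:main}}\label{sec:lower}

Write the points of the half-space $\xi_n>0$ as $\xi=(\tau\eta,\tau)$ with $\tau>0$ and $\eta\in\R^{n-1}$, so that $\textup{d}\xi=\tau^{n-1}\dd\eta\dd\tau$. The vector $\eta$ is a smooth coordinate on the open upper hemisphere. Using a cutoff function, we can therefore choose a real-valued $\phi\in\textup{C}^\infty(\Sph)$ such that
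\begin{equation}\label{eq:phase}
\phi(\xi/|\xi|)=2\pi\eta_1+\pi(\eta_2^2+\dots+\eta_{n-1}^2)\quad\text{for }\eta\in[-1,1]^{n-1}.
\end{equation}
For $n=2$ the quadratic terms are absent, and the products over $2\leq j\leq n-1$ below are empty.

Put $\theta:=\lfloor\lambda\rfloor/\lambda\in(1/2,1]$ and consider the Fej\'er kernel
\[ F(t):=\Big(\frac{\sin\pi\theta t}{\pi\theta t}\Big)^2,\qquad\widehat F(s)=\frac1\theta\max\Big\{1-\frac{|s|}\theta,0\Big\}. \]
Note that $0\leq F\leq1$, that $\|F\|_1=1/\theta\leq2$, and that $\widehat F$ vanishes outside $[-1,1]$. Its Schr\"odinger evolution is
\[ G(t):=\int_\R\widehat F(s)\,e^{-\pi\ii\lambda s^2}e^{2\pi\ii st}\dd s. \]

\begin{lemma}\label{lm:fejer}
We have
\[ \|G\|_\infty\leq2\lambda^{-1/2}\qquad\text{and}\qquad\int_\R F(t-\lambda)\,\frac{\textup{d}t}{|t|}\leq4\lambda^{-1}. \]
\end{lemma}

\begin{proof}
For $\operatorname{Re}z>0$, the function $\widehat F(s)e^{-\pi zs^2}$ is the Fourier transform of the convolution of $F$ with $z^{-1/2}e^{-\pi t^2/z}$. This convolution is bounded by $|z|^{-1/2}\|F\|_1$. Letting $z\to\ii\lambda$ gives the first claim.

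Since $\theta\lambda$ is an integer, $|t-\lambda|\sqrt{F(t-\lambda)}=|t|\sqrt{F(t)}$. Combining this with $\lambda\leq|t|+|t-\lambda|$, we obtain
\[ \frac{\lambda F(t-\lambda)}{|t|}\leq F(t-\lambda)+\sqrt{F(t)F(t-\lambda)}. \]
By the Cauchy--Schwarz inequality, the right side has integral at most $2\|F\|_1\leq4$.
\end{proof}

Fix $q\in[2,\infty)$. Define $f$ by
\[ \widehat f(\tau\eta,\tau):=\tau^{-n}\,\widehat F(\eta_1)\cdots\widehat F(\eta_{n-1})\quad\text{for }1\leq\tau\leq e^q, \]
and $\widehat f:=0$ elsewhere. Let $g:=T_\phi^{-\lambda}f$, so that $Tg=f$. The function $\widehat f$ is bounded and compactly supported, and \eqref{eq:phase} holds on its support. In the Fourier inversion formula the integrals in $\eta_1,\dots,\eta_{n-1}$ separate, which leaves
\begin{align}
f(x)&=\int_1^{e^q}F(\tau x_1)\prod_{j=2}^{n-1}F(\tau x_j)\;e^{2\pi\ii\tau x_n}\,\frac{\textup{d}\tau}\tau,\label{eq:f}\\
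g(x)&=\int_1^{e^q}F(\tau x_1-\lambda)\prod_{j=2}^{n-1}G(\tau x_j)\;e^{2\pi\ii\tau x_n}\,\frac{\textup{d}\tau}\tau.\label{eq:g}
\end{align}

\emph{The function $f$ is large.} Suppose that $|x_j|\leq e^{-q}/6$ for all $j$. Then every factor $F(\tau x_j)$ in \eqref{eq:f} is at least $1/2$, and so is $\cos(2\pi\tau x_n)$. Thus $\operatorname{Re}f\geq2^{-n}q$ on a cube of side $e^{-q}/3$, and
\[ \|f\|_q\geq2^{-n}q\,(e^{-q}/3)^{n/q}\geq(2e\sqrt3)^{-n}q\geq10^{-n}q. \]

\emph{The function $g$ is small.} For $x_1\neq0$ we substitute $t=\tau x_1$ in \eqref{eq:g} and apply Lemma~\ref{lm:fejer}:
\[ |g(x)|\leq(2\lambda^{-1/2})^{n-2}\cdot4\lambda^{-1}=2^n\lambda^{-n/2}. \]
Moreover, Plancherel's theorem and $\|F\|_2^2\leq\|F\|_1\leq2$ give
\[ \|g\|_2^2=\|\widehat f\,\|_2^2=\|F\|_2^{2(n-1)}\int_1^{e^q}\tau^{-n-1}\dd\tau\leq2^n. \]
Consequently,
\[ \|g\|_q\leq\|g\|_2^{2/q}\,\|g\|_\infty^{1-2/q}\leq2^n\lambda^{-n(1/2-1/q)}. \]

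Since $Tg=f$, we conclude that
\[ \|T\|_{\LL^q\to\LL^q}\geq\frac{\|f\|_q}{\|g\|_q}\geq20^{-n}\,q\,\lambda^{n(1/2-1/q)}. \]
This is \eqref{eq:goallower}, and the proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Let $\phi$ be nonconstant, put $\Phi(\xi):=\phi(\xi/|\xi|)$, and let $H$ be the Hessian matrix of $\Phi$. The next lemma uses an infinitesimal form of the classical fact that a gradient map of constant rank has flat fibers; see \cite{HN59}.

\begin{lemma}\label{lm:hessian}
The function $\det H$ does not vanish identically on $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function $P(\xi):=|\xi|^2|\nabla\Phi(\xi)|^2$ is homogeneous of degree $0$ and not identically zero, so it attains a positive maximum at some point $\xi_0$. Suppose that $\det H\equiv0$. In any neighborhood of $\xi_0$, pick a point $\xi$ where the rank of $H$ is largest. The rank is constant near $\xi$, so there is a smooth unit vector field $V$ near $\xi$ with $HV=0$. Differentiating this identity and taking the dot product with $V$ gives $V\cdot(\partial_jH)V=0$ for all $j$.

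For the fixed unit vector $\nu:=V(\xi)$ we thus have $\partial_\nu\nabla\Phi(\xi)=\partial_\nu^2\nabla\Phi(\xi)=0$, and hence $\partial_\nu^2P(\xi)=2|\nabla\Phi(\xi)|^2$. Letting $\xi\to\xi_0$, we see that the Hessian of $P$ at $\xi_0$ has an eigenvalue at least $2|\nabla\Phi(\xi_0)|^2>0$. This is impossible at a maximum.
\end{proof}

By the lemma, there is a closed ball $B\subset\R^n\setminus\{0\}$ on which neither $\det H$ nor $\nabla\Phi$ vanishes. Fix a Schwartz function $h$ with $h(0)=1$ such that $\widehat h$ is nonnegative and supported in the interior of $B$. Let
\[ u(x):=(T_\phi^{-\lambda}h)(x)=\int\widehat h(\xi)\,e^{\ii(2\pi x\cdot\xi-\lambda\Phi(\xi))}\dd\xi. \]
We need two standard estimates. First, the Fourier transform of a smooth compactly supported density on a hypersurface in $\R^{n+1}$ with nonzero Gaussian curvature is $O(|\zeta|^{-n/2})$ at the point $\zeta$ \cite[Chapter~VIII, Theorem~1]{Ste93}. Applied to the graph of $\Phi$ over $B$, this gives
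\begin{equation}\label{eq:stat}
|u(x)|+|\nabla u(x)|\lesssim\lambda^{-n/2};\quad x\in\R^n.
\end{equation}
Second, let $A:=\{x:c\lambda\leq|x|\leq C\lambda\}$, with $c>0$ small and $C$ large depending on $\Phi$ and $B$. For $x\notin A$ we have $|2\pi x-\lambda\nabla\Phi|\gtrsim\lambda+|x|$ on $B$, so $n$ integrations by parts give
\begin{equation}\label{eq:nonstat}
|u(x)|\lesssim(\lambda+|x|)^{-n};\quad x\notin A.
\end{equation}

Put $a:=u(0)$ and $v:=u-ah$, so that $v(0)=0$. We have $|a|<1$, because $e^{-\ii\lambda\Phi}$ is not constant on the set where $\widehat h>0$. Also, $a$ is continuous in $\lambda$ and $|a|\lesssim\lambda^{-n/2}$. Hence $1-|a|^2\gtrsim1$ uniformly in $\lambda\geq1$. Using \eqref{eq:stat} for $|x|\leq1$ and on $A$, and \eqref{eq:nonstat} elsewhere, we get
\begin{equation}\label{eq:v}
|v(x)|\lesssim\lambda^{-n/2}\big(\min\{|x|,|x|^{-1}\}+\mathbf 1_A(x)\big).
\end{equation}

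Now fix $q\in[2,\infty)$ and define
\[ g(x):=\int_1^{e^q}v(\tau x)\,\frac{\textup{d}\tau}\tau. \]
The expression in parentheses in \eqref{eq:v} has a bounded integral with respect to $\textup{d}\tau/\tau$ along every ray, so $\|g\|_\infty\lesssim\lambda^{-n/2}$. Minkowski's inequality gives $\|g\|_2\lesssim\|v\|_2\leq2\|h\|_2$. As before, it follows that $\|g\|_q\lesssim\lambda^{-n(1/2-1/q)}$.

On the other hand, $Tv=h-aTh$ takes the value $1-|a|^2$ at the origin, and its gradient is bounded by $4\pi\int|\xi|\,\widehat h(\xi)\dd\xi$. Hence $\operatorname{Re}Tv\gtrsim1$ on a ball $\{|x|\leq\rho\}$ with $\rho>0$ independent of $\lambda$. Since $T$ commutes with dilations,
\[ \operatorname{Re}\,(Tg)(x)=\int_1^{e^q}\operatorname{Re}\,(Tv)(\tau x)\,\frac{\textup{d}\tau}\tau\gtrsim q;\quad|x|\leq\rho e^{-q}. \]
Therefore $\|Tg\|_q\gtrsim q$. This proves \eqref{eq:goallower} for the phase $\phi$, and Theorem~\ref{thm:all} follows.

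\section{Closing remarks}

\begin{remark}
The only cancellation arranged in Section~\ref{sec:lower} is $F(-\lambda)=0$. Without it, $g(0)=qF(-\lambda)G(0)^{n-2}$ would in general grow with $q$, just as $f(0)$ does. This is the reason for the parameter $\theta$, which equals $1$ in the integer case treated in \cite{BK23}. Subtracting $ah$ serves the same purpose in Section~\ref{sec:all}.
\end{remark}

\begin{remark}
In \cite{BK23} the phase comes from smoothing a singular model symbol, and the resulting error has to be controlled. No such error arises in Section~\ref{sec:lower}, because $\widehat f$ is supported where \eqref{eq:phase} holds exactly. In particular, the constant $20^{-n}$ does not depend on how the phase is extended to the rest of the sphere.
\end{remark}

\end{document}
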